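\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\Bit}{Bit}

\title{The Existence of $\omega$-Chains beyond Mixed Linear Relations:\\
Polynomial Constraints and Digit Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

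\begin{abstract}
We show that the existence of an $\omega$-chain for a transitive relation, proved decidable by Dang and Ibarra for mixed linear relations, remains decidable when the dense variables are subject to arbitrary polynomial constraints. For quantifier-free relations the problem is complete for the existential theory of the reals. We also show that the other natural extension, to relations recognized by B\"uchi automata, is impossible: there the problem is $\Pi^0_1$-complete, even for strict partial orders. This settles the infinite clique problem for $\omega$-automatic graphs. As applications, we prove that (1) liveness with polynomial constraints on bounded clocks is decidable for timed automata with reversal-bounded counters and a free counter, and (2) separability of automatic relations by recognizable relations is undecidable.
\end{abstract}

\section{Introduction}

A liveness question about an infinite-state system asks for an infinite execution of a certain kind. If the binary reachability of the system is definable in some logic, the question becomes whether a definable transitive relation $R$ has an \emph{$\omega$-chain}, i.e., an infinite sequence in which each term is related to the next. This is not a first-order question, so a decision procedure for the logic does not by itself answer it. Dang and Ibarra \cite{DI02} answered it for \emph{mixed linear relations}, those definable in the additive theory of the reals and integers. They derived liveness algorithms for several generalizations of timed automata.

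The problem has since been studied in terms of the \emph{Ramsey quantifier}, which asserts that a relation has an infinite clique. Bergstr\"a\ss er, Ganardi, Lin and Zetzsche \cite{BGLZ24} eliminated this quantifier from existential mixed linear formulas in polynomial time, so for such formulas the problem of \cite{DI02} is NP-complete. A faster implementation is given in \cite{L25}. The quantifier can also be eliminated for automatic relations on finite words \cite{Ru08,BGLZ22}.

However, in the algorithms of \cite{DI02,BGLZ24,L25} the dense variables can only be added and compared. Consider a timed automaton with clocks $x_1,x_2,x_3$ and reversal-bounded counters $y_1,y_2$. The following property is out of their reach:
\begin{quote}
``Some execution satisfies $x_1,x_2,x_3\le 10\ \land\ x_1^2+x_2^2<x_1x_3\ \land\ y_1>2y_2$ infinitely often.''
\end{quote}
There are two classical ways to strengthen the dense part of the logic while keeping its first-order theory decidable. One is to allow \emph{multiplication}, following Tarski. The other is to allow access to \emph{binary digits}, following B\"uchi, which leads to the $\omega$-automatic relations \cite{BRW98,BG04}. Whether infinite cliques can be detected in $\omega$-automatic relations is a problem going back to Kuske \cite{Ku10}, and is described as long-standing in \cite{BG23,BGLZ24}. Does the theorem of Dang and Ibarra survive either extension?

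We answer both questions. Our main theorem is that it survives multiplication: the existence of an $\omega$-chain is decidable for transitive \emph{mixed polynomial relations}, and the Ramsey quantifier can be effectively eliminated (Theorem~\ref{main}). For a class of formulas that includes all quantifier-free ones and all existential linear ones, the problem is $\ER$-complete (Theorem~\ref{complexity}). Finding an $\omega$-chain is thus no harder than finding one related pair. Decidability extends to every o-minimal expansion of the real field with a decidable theory (Theorem~\ref{omin}).

In contrast, the theorem does not survive digits. The existence of an $\omega$-chain in an $\omega$-automatic strict partial order is $\Pi^0_1$-complete, and so is the existence of an infinite clique in an $\omega$-automatic graph (Theorem~\ref{undec}). Together these results determine exactly which combinations of multiplication and digits, on dense or on discrete variables, may be added (Theorem~\ref{class}).

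Our techniques differ from the earlier ones. The proofs in \cite{DI02,BGLZ24} use the fact that a linear term splits as $P(\X)+Q(\X')$. We regard a polynomial as a bilinear form in two vectors of monomials, and describe a chain by a list of directions of decreasing order of magnitude. The closest nonlinear work we know, by Cowles \cite{Co79} and by Bukh and Matou\v sek \cite{BM14}, concerns homogeneous sets of single real numbers, whereas configurations are vectors. As in \cite{BM14}, signs are read off from a lexicographically dominant term. For undecidability, the key step turns any automatic relation into a \emph{transitive} one with the same finite chain lengths.

Section~\ref{prelim} fixes definitions and recalls the known discrete case. Sections~\ref{tech} through~\ref{mixed} prove the main theorem and its complexity bound. Section~\ref{digits} treats digits. Section~\ref{appl} gives applications, and Section~\ref{concl} states what remains open.

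\section{Preliminaries}\label{prelim}

\emph{Dense} variables range over the reals and \emph{discrete} variables over the integers. A \emph{dense polynomial constraint} has the form $f\sim0$, where $f$ is an integer polynomial in dense variables and $\sim$ is $<$, $=$ or $>$. Polynomials are written as sums of monomials, with binary coefficients and unary exponents. A \emph{discrete linear constraint} has the same form, with $f$ of degree at most one in discrete variables. Dense linear constraints and discrete polynomial constraints are defined analogously.

\begin{definition}
A \emph{mixed polynomial formula} is a first-order formula built from dense polynomial constraints and discrete linear constraints. A \emph{mixed polynomial relation} is given by such a formula $R(\X,\Y,\X',\Y')$, where $\X,\X'$ are tuples of dense variables of equal length and $\Y,\Y'$ are tuples of discrete variables of equal length. Any further free variables are called \emph{parameters}.
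\end{definition}

In a mixed linear formula, a single linear constraint may contain variables of both kinds. Splitting each real variable into its integral and fractional parts removes all such constraints \cite{We99}, and it affects neither transitivity nor $\omega$-chains \cite[Section~2]{DI02}. In this way, mixed linear relations are mixed polynomial relations of degree one.

We also consider two kinds of digit constraints. The \emph{discrete digit constraint} $\Bit(y,p)$ says that $y\ge0$, that $p=2^k$ for an integer $k\ge0$, and that $\lfloor y/p\rfloor$ is odd. The \emph{dense digit constraint} $\bit(x,p)$ says that $0\le x<1$, that $p=2^{-k}$ for an integer $k\ge1$, and that $\lfloor x/p\rfloor$ is odd.

\begin{definition}
Let $R$ be a binary relation. An \emph{$n$-chain} is a sequence $c_0,\dots,c_n$ with $R(c_k,c_{k+1})$ for all $k<n$. An \emph{$\omega$-chain} is an infinite sequence with $R(c_k,c_{k+1})$ for all $k$. It is \emph{strong} if $R(c_k,c_l)$ for all $k<l$. We call $R$ \emph{unbounded} if it has an $n$-chain for every $n$.
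\end{definition}

Every $\omega$-chain of a transitive relation is strong. We therefore prove all upper bounds for strong $\omega$-chains of arbitrary relations.

A relation between finite words of equal length is \emph{automatic} if it is accepted by a finite automaton that reads the two words in parallel. A relation between infinite words is \emph{$\omega$-automatic} if it is accepted in the same way by a B\"uchi automaton. For the discrete variables we use the following known results.

\begin{theorem}\label{known}
{\rm(1) \cite{BGLZ24}} From an existential Presburger formula $T(\Y,\Y',\Z)$ one can compute in polynomial time an existential Presburger formula in $\Z$ stating that $T$ has a strong $\omega$-chain. In particular, without parameters the problem is in NP.

{\rm(2) \cite{Ru08,BGLZ22}} The existence of a strong $\omega$-chain is decidable for relations definable in an automatic structure. In particular, it is decidable for relations defined by first-order formulas over discrete linear and discrete digit constraints.
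\end{theorem}

The cited papers ask for chains with pairwise distinct terms. This makes no difference, because a strong $\omega$-chain with a repeated term exists iff $\exists\Y\,T(\Y,\Y,\Z)$.

The class $\ER$ consists of the problems that reduce in polynomial time to the truth of existential sentences over the real field. It lies between NP and PSPACE \cite{Ca88}, and it is closed under nondeterministic polynomial-time reductions (see \cite{EHM20}). We use Tarski's quantifier elimination and transfer principle for real closed fields freely. We also need the following consequence of \cite[Theorem~14.16]{BPR06}.

\begin{theorem}\label{qe}
There is a polynomial $p$ with the following property. Every existential formula of length $L$ over dense polynomial constraints is equivalent, in all real closed fields, to a quantifier-free formula whose polynomials have degree less than $2^{p(L)}$ and integer coefficients of absolute value less than $2^{2^{p(L)}}$. This formula can be computed in exponential time.
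\end{theorem}

\section{Two Technical Lemmas}\label{tech}

No constraint contains both dense and discrete variables. By induction on formulas, every formula can therefore be effectively rewritten as
\begin{equation}\label{dnf}
(S_1\land T_1)\lor\dots\lor(S_q\land T_q),
\end{equation}
where each $S_i$ has only dense variables and each $T_i$ has only discrete variables. The first lemma, which follows \cite[Section~3]{DI02}, lets us handle these pieces one at a time.

\begin{lemma}\label{ramsey}
A finite union of relations has a strong $\omega$-chain iff one of the relations has one. A relation $S(\X,\X')\land T(\Y,\Y')$ has a strong $\omega$-chain iff both $S$ and $T$ have one.
\end{lemma}

\begin{proof}
Given a strong $\omega$-chain $(c_k)$ of the union, color each pair $k<l$ by a relation containing $(c_k,c_l)$ and apply Ramsey's theorem. The converse is clear. For the second statement, project a chain to its two components, or pair two chains term by term.
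\end{proof}

The second lemma describes the signs of a bilinear form along a sequence. A \emph{frame} is any tuple $\V=(v_1,\dots,v_N)$ of vectors in $\R^N$; zero vectors are allowed. For $\varepsilon>0$ let
\[
C(\V,\varepsilon)=\Big\{\sum_{i=1}^N c_iv_i:\ c_1,\dots,c_N>0,\ \ c_{i+1}<\varepsilon c_i\text{ for all }i<N\Big\}.
\]
These sets shrink as $\varepsilon$ decreases. A sequence $(z_k)$ \emph{follows} $\V$ if, for each $\varepsilon>0$, all but finitely many $z_k$ lie in $C(\V,\varepsilon)$.

For a list of reals, $\lex$ denotes the sign of its first nonzero entry, or $0$ if there is none. For a bilinear form $B$ on $\R^N$, put
\[
\lex_\V(B)=\lex\big(B(v_1,v_1),\dots,B(v_N,v_1),\ B(v_1,v_2),\dots,B(v_N,v_2),\ \dots,\ B(v_N,v_N)\big).
\]
Part (1) below is a standard compactness fact. It is used, for instance, for lexicographic probabilities in \cite{BBD91}.

\begin{lemma}\label{frame}
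{\rm(1)} Every sequence in $\R^N$ has a subsequence that follows some frame.

{\rm(2)} Suppose that $(z_k)$ follows $\V$ and that $B$ is bilinear. For every sufficiently large $k$, the equality $\sgn B(z_k,z_l)=\lex_\V(B)$ holds for all but finitely many $l$.
\end{lemma}

\begin{proof}
(1). We show by induction on the dimension that some subsequence has the form $z_k=\sum_{i=1}^r c_{i,k}v_i$, with $v_1,\dots,v_r$ orthonormal, all $c_{i,k}>0$, and $c_{i+1,k}/c_{i,k}\to0$.

If infinitely many $z_k$ are zero, take $r=0$. Otherwise pass to a subsequence on which $z_k/|z_k|$ converges to a unit vector $v_1$ and $c_{1,k}=\langle z_k,v_1\rangle$ is positive. The vectors $z'_k=z_k-c_{1,k}v_1$ lie in $v_1^\perp$, and $|z_k'|/c_{1,k}\to0$. The induction hypothesis for $(z'_k)$ gives $v_2,\dots,v_r$. If $r\ge2$, then $c_{2,k}\le|z'_k|$, so $c_{2,k}/c_{1,k}\to0$.

Finally, pad the list with zero vectors to length $N$. Their coefficients can be chosen freely.

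(2). Let $\ell$ be a linear form. If $\varepsilon$ is small enough and $0<c_{i+1}<\varepsilon c_i$ for all $i$, then the first nonzero term of $\sum_i c_i\ell(v_i)$, if there is one, outweighs the rest. Hence
\begin{equation}\label{linear}
\sgn\ell(z_k)=\lex(\ell(v_1),\dots,\ell(v_N))\quad\text{for all large }k.
\end{equation}
Apply (\ref{linear}) to the $N$ forms $B(\cdot,v_j)$. For all large $k$ and all $j$, we get
\[
\sgn B(z_k,v_j)=\lex(B(v_1,v_j),\dots,B(v_N,v_j)).
\]
Fix such a $k$ and apply (\ref{linear}) to $B(z_k,\cdot)$. For all large $l$, we get
\[
\sgn B(z_k,z_l)=\lex(B(z_k,v_1),\dots,B(z_k,v_N))=\lex_\V(B).\qedhere
\]
\end{proof}

\section{The Existence of $\omega$-chains for Dense Polynomial Constraints}\label{dense}

Let $S(\X,\X')$ be a conjunction of sign conditions
\begin{equation}\label{signs}
\bigwedge_{1\le j\le s}\sgn f_j(\X,\X')=\sigma_j,
\end{equation}
where the $f_j$ are polynomials with real coefficients. Each of their monomials is the product of a monomial in $\X$ and a monomial in $\X'$. Let $\mu(\X)\in\R^N$ list all these factors, written in the variables $\X$, together with the monomial $1$. Then
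\[
f_j(\X,\X')=B_j(\mu(\X),\mu(\X')),
\]
where $B_j$ is a bilinear form with the same coefficients as $f_j$. Notice that $N$ is linear in the number of monomials in (\ref{signs}).

\begin{lemma}\label{criterion}
$S$ has a strong $\omega$-chain iff
\begin{equation}\label{crit}
\exists\V\Big(\bigwedge_{1\le j\le s}\lex_\V(B_j)=\sigma_j\ \land\ \forall\varepsilon>0\ \exists\X\ \ \mu(\X)\in C(\V,\varepsilon)\Big).
\end{equation}
\end{lemma}

\begin{proof}
($\Rightarrow$). Let $(\U_k)$ be a strong $\omega$-chain. So is each of its subsequences. By Lemma~\ref{frame}(1), we may thus assume that $(\mu(\U_k))$ follows a frame $\V$. This gives the last conjunct. Since $\sgn B_j(\mu(\U_k),\mu(\U_l))=\sigma_j$ for all $k<l$, Lemma~\ref{frame}(2) gives $\lex_\V(B_j)=\sigma_j$.

($\Leftarrow$). Choose $\U_k$ with $\mu(\U_k)\in C(\V,1/(k+1))$. Then $(\mu(\U_k))$ follows $\V$. By Lemma~\ref{frame}(2) there is a $k_0$ such that, for each $k\ge k_0$, $S(\U_k,\U_l)$ holds for all but finitely many $l$. Having chosen $k_0<\dots<k_i$, we can therefore choose $k_{i+1}>k_i$ with $S(\U_{k_h},\U_{k_{i+1}})$ for all $h\le i$. The resulting subsequence is a strong $\omega$-chain.
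\end{proof}

Formula (\ref{crit}) is a first-order formula of polynomial length over the real field, and the coefficients of the $f_j$ may be left in it as free variables. This is all that decidability requires.

To obtain the exact complexity, we must remove the quantifier $\forall\varepsilon$, which stands between two existential blocks. It is an instance of the quantifier $\mathsf H$ (``for all sufficiently small $\varepsilon$'') of B\"urgisser and Cucker \cite{BC09}. Schaefer and \v Stefankovi\v c \cite{SS22} note that $\mathsf H$ can be removed when it comes first or last, and ask what happens in the middle. The next lemma handles our case, with $t=1/\varepsilon$. It borrows two known devices from \cite{Ko99,BC09}: counting against a transcendence degree, and simulating infinitely large elements by repeated squaring.

\begin{lemma}\label{middle}
Let $\varphi(\A,t,\W)$ be a quantifier-free formula over dense polynomial constraints. One can compute in polynomial time an existential sentence that is true in $\R$ iff
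\begin{equation}\label{unb}
\text{for some $\A$, the set $\{t:\exists\W\,\varphi(\A,t,\W)\}$ is unbounded from above.}
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi$ without negations, using atoms $f=0$ and $f>0$. Replace each atom $f>0$ by $fu^2=1$, where $u$ is a new variable added to $\W$. We may thus assume that $\varphi$ is a positive Boolean combination of equations. Its truth is then preserved by ring homomorphisms.

Let $n$ be the length of $\A$, let $r=2n+2$, and let $\|\cdot\|$ be the maximum norm. Define $\Phi(M_0,\dots,M_r)$ to be
\[
\exists\A\,\exists\W_1\cdots\exists\W_{n+1}\Big(\|\A\|\le M_0\ \land\bigwedge_{1\le i\le n+1}\big(\varphi(\A,M_{2i-1},\W_i)\land\|\W_i\|\le M_{2i}\big)\Big).
\]
Call a finite sequence in an ordered field \emph{steep} if its first term exceeds every integer and each later term exceeds every power of its predecessor. Order monomials lexicographically, with the last variable most significant. At a steep sequence, the ratio of a larger monomial to a smaller one exceeds every integer. So a nonzero integer polynomial has there the sign of its leading coefficient. In particular, a steep sequence is algebraically independent over $\Q$.

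Fix a real closed field $K\supseteq\R$ containing a steep sequence $M_0,\dots,M_r$.

\medskip\noindent
\textbf{(Claim)} Statement (\ref{unb}) holds in $\R$ iff $\Phi(M_0,\dots,M_r)$ holds in $K$.
\medskip

($\Rightarrow$). Take a real $\A$ as in (\ref{unb}). The set in (\ref{unb}) is semialgebraic, so it contains all large $t$. The function $t\mapsto\inf\{\|\W\|:\varphi(\A,t,\W)\}$ is semialgebraic, so it grows at most polynomially. Hence, for some positive integer $q$,
\[
\forall t>q\ \exists\W\ \big(\varphi(\A,t,\W)\land\|\W\|\le t^q\big).
\]
Transfer this sentence to $K$ and take $t=M_{2i-1}$.

($\Leftarrow$). Take witnesses $\A,\W_1,\dots,\W_{n+1}$ in $K$, and put $F=\Q(\A)$. For $0\le i\le n+1$, let $O_i$ be the set of elements of $K$ whose absolute value is bounded by a power of $M_{2i}$. These sets form an increasing sequence of convex subrings.

If $F$ met $O_i\setminus O_{i-1}$ for every $i\ge1$, then $F$ would contain a steep sequence of length $n+1$. This is impossible, since $F$ has transcendence degree at most $n$. So we can fix an $i\ge1$ with
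\begin{equation}\label{gap}
F\cap O_i\subseteq O_{i-1}.
\end{equation}
A convex subring of a real closed field is a valuation ring, its residue field is real closed, and the residue map preserves $\le$. Let $x\mapsto\bar x$ be the residue map of $O_i$, onto the field $\bar K$. The element $M_{2i-1}$ and the entries of $\A$ and $\W_i$ lie in $O_i$. Therefore $\varphi(\bar\A,\tau,\bar\W_i)$ holds in $\bar K$, where $\tau$ is the residue of $M_{2i-1}$.

Every element of $\Q(\bar\A)$ has the form $g(\bar\A)/h(\bar\A)$, for integer polynomials $g,h$ with $h(\bar\A)\ne0$. Then $h(\A)$ is a unit of $O_i$, so this element is the residue of $\eta=g(\A)/h(\A)\in F\cap O_i$. By (\ref{gap}) we have $\eta+1\le M_{2i-1}$, and hence $\bar\eta<\tau$. So $\tau$ exceeds all of $\Q(\bar\A)$.

By quantifier elimination, the set $\{t\in\bar K:\exists\W\,\varphi(\bar\A,t,\W)\}$ is defined by the signs of finitely many nonzero polynomials over $\Q(\bar\A)$. By Cauchy's bound, all their roots are smaller than $\tau$. The set contains $\tau$, so it contains every $t\ge\tau$. Thus the first-order sentence (\ref{unb}) holds in $\bar K$, and therefore in $\R$. The claim is proved.

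\medskip
It remains to replace the $M_j$ by real numbers. Let $L$ be the length of $\Phi$, and let $D=2^{p(L)}$ with $p$ as in Theorem~\ref{qe}. Put $m_0=4^D$ and $m_{j+1}=m_j^D$.

Let $G$ be a nonzero polynomial in the quantifier-free equivalent of $\Phi$. Since $\deg G<D$, the univariate polynomial $G(x,x^D,\dots,x^{D^r})$ has the same coefficients as $G$, and the same leading coefficient. These coefficients are integers of absolute value less than $2^D$. By Cauchy's bound, $G(m_0,\dots,m_r)$ has the sign of the leading coefficient, just as $G(M_0,\dots,M_r)$ does.

Hence $\Phi(M_0,\dots,M_r)$ holds in $K$ iff $\Phi(m_0,\dots,m_r)$ holds in $\R$. The latter is expressed by an existential sentence of polynomial length, because the $m_j$ are obtained from $4$ by $(r+1)p(L)$ squarings.
\end{proof}

\section{The Existence of $\omega$-chains for Mixed Polynomial Relations}\label{mixed}

Combining the dense case with the discrete case gives the main theorem.

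\begin{theorem}\label{main}
It is decidable whether a transitive mixed polynomial relation has an $\omega$-chain. More generally, from any mixed polynomial relation $R$ with parameters, one can compute a mixed polynomial formula in the parameters stating that $R$ has a strong $\omega$-chain.
\end{theorem}

\begin{proof}
Write $R$ in the form (\ref{dnf}). By quantifier elimination for the real field and for Presburger arithmetic, we may assume that each $S_i$ is a conjunction of sign conditions and that each $T_i$ is existential. By Lemma~\ref{ramsey}, for any values of the parameters, $R$ has a strong $\omega$-chain iff both $S_i$ and $T_i$ have one for some $i$. Lemma~\ref{criterion} expresses the first condition, and Theorem~\ref{known}(1) expresses the second. Finally, the truth of a mixed polynomial sentence is decidable, again by (\ref{dnf}).
\end{proof}

We now determine the complexity. Call a mixed polynomial formula \emph{linearly existential} if it has the form $\exists\W\,\exists\Z\,\varphi$, where $\W$ is dense, $\Z$ is discrete, $\varphi$ is quantifier-free, and every dense polynomial in $\varphi$ has the form $f(\X,\X')+\ell(\W)$ with $\ell$ a linear form. This class contains all quantifier-free formulas. It can also express the mod constraints of \cite{DI02} and the separated existential mixed linear formulas of \cite{BGLZ24}.

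\begin{theorem}\label{complexity}
For linearly existential mixed polynomial relations, the existence of a strong $\omega$-chain is $\ER$-complete. It is $\ER$-hard already for quantifier-free strict partial orders.
\end{theorem}

\begin{proof}
For hardness, let $\psi(\X)$ be a system of quadratic equations and let $x_0$ be a new dense variable. The relation $\psi(\X)\land x_0<x_0'$ is a strict partial order. It has an $\omega$-chain iff $\psi$ has a real solution, which is an $\ER$-complete question.

For membership, $\varphi$ is equivalent to the disjunction of all its satisfying assignments of signs to the polynomials occurring in it. By Lemma~\ref{ramsey} we may guess one assignment and treat its two parts separately. The discrete part is in NP by Theorem~\ref{known}(1). The dense part is
\[
S(\X,\X')\ =\ \exists\W\bigwedge_{1\le j\le s}\sgn\big(f_j(\X,\X')+\ell_j(\W)\big)=\sigma_j .
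\]
For a real affine map $\Lambda$, let $S_\Lambda$ be obtained by dropping $\exists\W$ and substituting $\Lambda(f_1,\dots,f_s)$ for $\W$. Clearly $S_\Lambda\subseteq S$.

Fourier--Motzkin elimination with back substitution gives a solution $\W$, whenever one exists, as a piecewise affine function of $(f_1,\dots,f_s)$ with finitely many pieces. So $S$ is the union of finitely many $S_\Lambda$. By Lemma~\ref{ramsey}, $S$ has a strong $\omega$-chain iff $S_\Lambda$ has one for some $\Lambda$.

The relation $S_\Lambda$ has the form (\ref{signs}), with coefficients that are affine in the entries of $\Lambda$. Let $B_1,\dots,B_s$ be its bilinear forms. By Lemma~\ref{criterion}, $S$ has a strong $\omega$-chain iff, for some $(\Lambda,\V)$, there are arbitrarily large $t$ with
\[
\exists\X\,\exists c_1\cdots\exists c_N\Big(\bigwedge_j\lex_\V(B_j)=\sigma_j\ \land\ \mu(\X)=\sum_ic_iv_i\ \land\ \bigwedge_i c_i>0\ \land\bigwedge_{i<N}t\,c_{i+1}<c_i\Big).
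\]
This formula has polynomial length. Lemma~\ref{middle}, with $\A=(\Lambda,\V)$, completes the proof.
\end{proof}

Decidability does not depend on the constraints being polynomial. An expansion of the real field is \emph{o-minimal} if each of its definable subsets of $\R$ is a finite union of points and intervals. For example, the next theorem covers the real exponential function if Schanuel's conjecture holds \cite{MW96}.

\begin{theorem}\label{omin}
Let $\mathcal R$ be an o-minimal expansion of the real field, in a finite language, with a decidable theory. The existence of a strong $\omega$-chain remains decidable when all formulas of $\mathcal R$ are allowed as dense constraints.
\end{theorem}

\begin{proof}
By (\ref{dnf}), Lemma~\ref{ramsey} and Theorem~\ref{known}, it is enough to treat a formula $S(\X,\X')$ of $\mathcal R$. A \emph{tame pair} consists of models $\mathcal M\prec\mathcal N$ of the theory of $\mathcal R$, with $\mathcal M\neq\mathcal N$, such that each $\mathcal M$-bounded element of $\mathcal N$ differs from an element of $\mathcal M$ by less than every positive element of $\mathcal M$. We use two published facts.
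\begin{itemize}
\item In a tame pair, the trace on $\mathcal M$ of a relation definable with parameters in $\mathcal N$ is definable with parameters in $\mathcal M$ \cite{MS94}.
\item The theory of tame pairs, with a predicate for $\mathcal M$, is complete \cite{DL95}. Here it is recursively axiomatized, and hence decidable.
\end{itemize}
For a formula $\theta(\X,\A)$ of $\mathcal R$, let $\delta(\X',\A)$ stand for $\forall\X\in\mathcal M\,(S(\X,\X')\leftrightarrow\theta(\X,\A))$. By the first fact and compactness, finitely many formulas $\theta$ define all the traces of $S(\cdot,\X')$ in all tame pairs. They can be merged into one by adding selector variables to $\A$. So for some $\theta$, all tame pairs satisfy $\forall\X'\,\exists\A\in\mathcal M\ \delta(\X',\A)$. By the second fact, we can find such a $\theta$ by search.

Take $\mathcal M=\mathcal R$, and let $\mathcal N$ be an $|\R|^+$-saturated elementary extension. This pair is tame. We claim that $S$ has a strong $\omega$-chain iff the pair satisfies
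\begin{equation}\label{pair}
\exists\X'\,\exists\A\in\mathcal M\ \big(\delta(\X',\A)\land\theta(\X',\A)\big),
\end{equation}
which can be decided.

Given a strong $\omega$-chain $(\U_k)$, choose by saturation an $\X'$ that satisfies every formula with real parameters which holds for all but finitely many $\U_k$. Choose a real $\A$ with $\delta(\X',\A)$. For every $k$ we have $S(\U_k,\X')$, and hence $\theta(\U_k,\A)$. Therefore $\theta(\X',\A)$ holds.

Conversely, let $\X'$ and $\A$ witness (\ref{pair}). Suppose that real vectors $\U_0,\dots,\U_{k-1}$ satisfying $\theta(\cdot,\A)$ have been chosen. Then $\X'$ satisfies $\theta(\cdot,\A)\land\bigwedge_{i<k}S(\U_i,\cdot)$. Since $\mathcal R\prec\mathcal N$, so does some real vector $\U_k$. This builds a strong $\omega$-chain.
\end{proof}

\section{The Existence of $\omega$-chains for Digit Constraints}\label{digits}

We now show that dense digit constraints make the problem undecidable. We begin with finite words and without transitivity, where the reduction is routine.

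\begin{lemma}\label{tiles}
It is $\Pi^0_1$-hard to decide whether an automatic relation is unbounded.
\end{lemma}

\begin{proof}
It is $\Pi^0_1$-hard to decide whether a finite set of Wang tiles can tile the plane or, equivalently, every finite square \cite{Be66}. Let $E$ relate $t_1\cdots t_k\Box^j$ to $t'_1\cdots t'_{k-1}\Box^{j+1}$, for $k\ge1$ and $j\ge0$, if both rows of tiles match horizontally and $t'_i$ fits on top of $t_i$ for all $i<k$. This relation is automatic. A tiling of the plane gives $n$-chains for all $n$. Conversely, each of the first $n$ rows of a $2n$-chain has at least $n$ tiles, so these rows contain a tiled $n\times n$ square.
\end{proof}

The transitive closure of $E$ need not be automatic, so another way of achieving transitivity is required. The idea is as follows. Two words will be compared in many rounds. In each round a ternary digit says that their current factors are equal (digit $0$), are one $E$-step apart (digit $1$), or are unconstrained (digit $2$). Such claims compose: the digits are added and capped at $2$. Along an $n$-chain, the $n$ digits of a round form a ternary counter. We force this counter to pass through all its values, including $11\cdots1$.

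\begin{lemma}\label{trans}
From an automatic relation $E$ one can compute an automatic strict partial order $\lhd$ such that, for every $n\ge1$, $\lhd$ has an $n$-chain iff $E$ has an $n$-chain.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the alphabet of $E$, with $0,1\notin\Gamma$. Define $x\lhd x'$ to hold iff
\[
x=u_0b_0\,u_1b_1\cdots u_rb_r,\qquad x'=u'_0b'_0\,u'_1b'_1\cdots u'_rb'_r,
\]
where $u_t,u'_t\in\Gamma^*$, $|u_t|=|u'_t|$, $b_t,b'_t\in\{0,1\}$ and $b_r=b'_r=1$, and there are digits $d_0,\dots,d_{r+1}\in\{0,1,2\}$ with $d_0=0$ such that, for all $t\le r$:
\begin{itemize}
\item (Condition 1) $d_{t+1}+3b'_t\le d_t+b_t$;
\item (Condition 2) if $d_t=0$ then $u_t=u'_t$, and if $d_t=1$ then $E(u_t,u'_t)$.
\end{itemize}
A finite automaton can guess the digits as it reads, so $\lhd$ is automatic. One may think of $b_t$ as an incoming carry and of $b'_t$ as an outgoing carry. Condition 1 implies that
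\begin{equation}\label{carry}
b'_t=1\quad\Longrightarrow\quad d_t=2,\ \ b_t=1,\ \ d_{t+1}=0.
\end{equation}

\emph{Transitivity.} Let $x\lhd x'$ and $x'\lhd x''$, with digits $d_t$ and $d'_t$ respectively. We show that the digits $e_t=\min(2,d_t+d'_t)$ witness $x\lhd x''$. Clearly $e_0=0$. If $e_t=0$, then $u_t=u'_t=u''_t$. If $e_t=1$, then one of the two steps is an equality and the other is an $E$-step, so $E(u_t,u''_t)$. This gives Condition 2. For the inequality $e_{t+1}+3b''_t\le e_t+b_t$, there are three cases.
\begin{itemize}
\item $b''_t=1$. Applying (\ref{carry}) twice gives $b'_t=b_t=1$, $e_t=2$ and $e_{t+1}=0$. Both sides equal $3$.
\item $b''_t=0$ and $b'_t=1$. By (\ref{carry}), $d_t=2$. So $e_{t+1}\le2=e_t$.
\item $b''_t=b'_t=0$. Then $d_{t+1}\le d_t+b_t$ and $d'_{t+1}\le d'_t$. So $e_{t+1}\le e_t+b_t$.
\end{itemize}

\emph{From $\lhd$ to $E$.} Let $x^0\lhd\dots\lhd x^n$. Write $u^i_t,b^i_t$ for the parts of $x^i$, and let the digits $d^i_t$ witness $x^i\lhd x^{i+1}$. Put $\nu_t=\sum_{i<n}3^id^i_t$. Multiply Condition 1 for the $i$-th step by $3^i$ and sum over $i<n$. The inner carries cancel, leaving
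\[
\nu_{t+1}+3^nb^n_t\le\nu_t+b^0_t .
\]
So $\nu_{t+1}\le\nu_t+1$. Moreover $\nu_0=0$, and $\nu_r=3^n-1$ by (\ref{carry}). Hence $\nu_0,\dots,\nu_r$ take every value from $0$ to $3^n-1$. In particular, there is a $t\le r$ with $d^i_t=1$ for all $i<n$. By Condition 2, $u^0_t,\dots,u^n_t$ is an $n$-chain of $E$.

The same argument shows that $r\ge3^n-1$. If $x\lhd x$ held, this inequality would hold for a fixed $r$ and all $n$. So $\lhd$ is irreflexive.

\emph{From $E$ to $\lhd$.} Let $w_0,\dots,w_n$ be an $n$-chain of $E$, and put $r=3^n-1$. Let $d^i_t$ be the digit of weight $3^i$ in the ternary expansion of $t$. For $0\le i\le n$ and $t\le r$, let $b^i_t=1$ iff $3^i$ divides $t+1$. This is the carry into position $i$ when $1$ is added to $t$. So
\[
d^i_{t+1}+3b^{i+1}_t=d^i_t+b^i_t\qquad(i<n),
\]
and $b^i_r=1$ for all $i\le n$. Let $u^i_t=w_k$, where $k$ is the number of $j<i$ with $d^j_t=1$. Then $d^i_t=0$ gives $u^i_t=u^{i+1}_t$, and $d^i_t=1$ gives $E(u^i_t,u^{i+1}_t)$. So the words $x^i=u^i_0b^i_0\cdots u^i_rb^i_r$ form an $n$-chain of $\lhd$.
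\end{proof}

Infinite words have room for finite chains of all lengths side by side.

\begin{lemma}\label{omega}
From a transitive automatic relation $\lhd$ one can compute an $\omega$-automatic strict partial order $\prec$, with no infinite descending sequence, such that $\prec$ has an $\omega$-chain iff $\lhd$ is unbounded.
\end{lemma}

\begin{proof}
Add two new letters $\#$ and $\$$, called \emph{separators}. A \emph{block} is the factor between two consecutive separators. For infinite words $\alpha,\alpha'$ with exactly one $\$$ each, let $\alpha\prec\alpha'$ hold iff:
\begin{itemize}
\item the two words have their separators at the same positions;
\item the $\$$ of $\alpha$ comes strictly before the $\$$ of $\alpha'$;
\item whenever $x$ and $x'$ are corresponding blocks of $\alpha$ and $\alpha'$ lying after the $\$$ of $\alpha'$, we have $x\lhd x'$.
\end{itemize}
This relation is $\omega$-automatic. It is transitive: if $\alpha\prec\alpha'\prec\alpha''$, then a block after the $\$$ of $\alpha''$ also lies after the $\$$ of $\alpha'$, and $\lhd$ is transitive. The second item excludes loops and infinite descending sequences.

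In an $\omega$-chain $(\alpha_i)$ the $\$$ keeps moving to the right, so there are infinitely many separators. The corresponding blocks of $\alpha_0,\dots,\alpha_n$ at any place after the $\$$ of $\alpha_n$ form an $n$-chain of $\lhd$.

Conversely, choose a chain $x_n^0\lhd\dots\lhd x_n^n$ for each $n\ge1$. Let
\[
\alpha_i=s_0\,x_1^{\min(i,1)}\,s_1\,x_2^{\min(i,2)}\,s_2\,x_3^{\min(i,3)}\cdots,
\]
where $s_i=\$$ and all other $s_j$ are $\#$. After $s_{i+1}$, the corresponding blocks of $\alpha_i$ and $\alpha_{i+1}$ are $x^i_n$ and $x^{i+1}_n$ with $n\ge i+2$. So $\alpha_i\prec\alpha_{i+1}$.
\end{proof}

The matching upper bound needs no transitivity.

\begin{lemma}\label{upper}
For $\omega$-automatic relations, the existence of a strong $\omega$-chain is in $\Pi^0_1$.
\end{lemma}

\begin{proof}
Fix a B\"uchi automaton for $R$. For nonempty words $u,u'$ of equal length, the \emph{profile} $h(u,u')$ records, for all states $p$ and $q$, whether $(u,u')$ labels a path from $p$ to $q$, and whether it labels such a path through an accepting state. There are finitely many profiles, and the pairs with a given profile form an automatic relation. As in B\"uchi's complementation proof, when a pair of infinite words is cut into finite pieces, its acceptance depends only on the sequence of their profiles.

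We claim that $R$ has a strong $\omega$-chain iff there are profiles $s,a,b,c,d,e$ with the following two properties.
\begin{itemize}
\item[(i)] $s=h(u,u)$ for some $u$. Moreover, for all $i,j\ge0$, the sequence of profiles $s\,a^i\,b\,c^j\,d\,e^\omega$ is accepting.
\item[(ii)] For every $n\ge0$ there are nonempty words $v,w_0,\dots,w_n$ of equal length such that
\begin{gather*}
h(v,v)=a,\qquad h(w_n,v)=b,\\
h(w_i,v)=c\ \text{ and }\ h(w_i,w_n)=d\quad(i<n),\qquad h(w_i,w_j)=e\quad(i<j<n).
\end{gather*}
\end{itemize}
Property (i) is decidable: after choosing a representative of each profile, its second part is an inclusion of $\omega$-regular languages. For each fixed $n$, property (ii) is the nonemptiness of a regular language. So the claim implies the lemma.

($\Leftarrow$). Write $v^{(n)},w^{(n)}_i$ for the words given by (ii) for $n$. Put
\[
\alpha_i=u\,v^{(0)}\cdots v^{(i-1)}\,w_i^{(i)}\,w_i^{(i+1)}\,w_i^{(i+2)}\cdots .
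\]
For $i<j$, the pair $(\alpha_i,\alpha_j)$ has the sequence of profiles $s\,a^i\,b\,c^{j-i-1}\,d\,e^\omega$, which is accepting by (i).

($\Rightarrow$). Let $\alpha_1,\alpha_2,\dots$ be a strong $\omega$-chain. By compactness we may pass to a subsequence and assume that, for some infinite word $\alpha$, each $\alpha_p$ agrees with $\alpha$ on the positions $[0,p)$. Write $h_{[p,q)}$ for the profile of the factors at the positions $[p,q)$. Color each quadruple $p<q<r<r'$ of positive integers by
\[
\big(h_{[0,p)}(\alpha,\alpha),\ h_{[p,q)}(\alpha,\alpha),\ h_{[p,q)}(\alpha_p,\alpha),\ h_{[q,r)}(\alpha_p,\alpha),\ h_{[q,r)}(\alpha_p,\alpha_q),\ h_{[r,r')}(\alpha_p,\alpha_q)\big).
\]
By Ramsey's theorem there are $p_0<p_1<\cdots$ all of whose quadruples have the same color $(s,a,b,c,d,e)$. The factors of $\alpha,\alpha_{p_0},\dots,\alpha_{p_n}$ at the positions $[p_n,p_{n+1})$ satisfy (ii). When cut at $p_0,p_1,\dots$, the accepted pair $(\alpha_{p_i},\alpha_{p_{i+j+1}})$ has the sequence of profiles $s\,a^i\,b\,c^j\,d\,e^\omega$. This gives (i).
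\end{proof}

\begin{theorem}\label{undec}
The following problems are $\Pi^0_1$-complete, and hence undecidable:

{\rm(1)} whether an $\omega$-automatic strict partial order has an $\omega$-chain;

{\rm(2)} whether an undirected $\omega$-automatic graph has an infinite clique.
\end{theorem}

\begin{proof}
Both ask for a strong $\omega$-chain of an irreflexive relation, so both are in $\Pi^0_1$ by Lemma~\ref{upper}. Lemmas~\ref{tiles}, \ref{trans} and~\ref{omega} show that (1) is hard. For (2), join two words when they are comparable under the order $\prec$ of Lemma~\ref{omega}. An infinite clique is an infinite linearly ordered set. Since there is no infinite descending sequence, such a set exists iff $\prec$ has an $\omega$-chain.
\end{proof}

We can now say exactly which extensions of mixed linear formulas are possible.

\begin{theorem}\label{class}
Consider first-order formulas over dense linear constraints, discrete linear constraints, and any selection of the following:
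\begin{center}
\begin{tabular}{ll}
{\rm(a)} dense polynomial constraints, & {\rm(b)} discrete digit constraints,\\
{\rm(c)} discrete polynomial constraints, & {\rm(d)} dense digit constraints.
\end{tabular}
\end{center}
The existence of an $\omega$-chain for the transitive relations so defined is decidable iff neither {\rm(c)} nor {\rm(d)} is selected. With {\rm(d)} alone, the first-order theory is decidable but the problem is $\Pi^0_1$-complete, even for strict partial orders on $[0,1)$.
\end{theorem}

\begin{proof}
With (a) and (b), repeat the proof of Theorem~\ref{main} without parameters, using Theorem~\ref{known}(2) for the $T_i$. With (c), the transitive relation $f(\Y)=0$ has an $\omega$-chain iff $f$ has an integer zero. This is Hilbert's tenth problem, which is undecidable.

For (d), encode the letters used by $\prec$ as distinct bit strings of a common length, each beginning with $0$. An infinite word then becomes a bit sequence with infinitely many zeros. Such sequences correspond bijectively, through $\bit$, to the reals in $[0,1)$. The encoded order is $\omega$-automatic, so by B\"uchi's theorem it is effectively definable in monadic second-order logic over the ordered positions.

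Translate this definition as follows. A position is a real $p$ with $\bit(p,p)$, and later positions are smaller reals. A set of positions is represented by two reals $z_1,z_2$, as $\{p:\bit(z_1,p)\lor\bit(z_2,p)\}$. Every set can be so represented, by splitting it into its even and odd positions. We obtain a strict partial order on $[0,1)$ that has an $\omega$-chain iff $\prec$ has one.

Conversely, write a number with its integral part on one track, least significant digit first, and its fractional part on a second track. Linear constraints and digit constraints are then $\omega$-automatic, and $\omega$-automatic relations are effectively closed under first-order operations \cite{BG04,BRW98}. So the first-order theory is decidable, and Lemma~\ref{upper} gives the upper bound.
\end{proof}

\section{Applications}\label{appl}

\subsection{Mixed polynomial counter systems}

Consider a machine whose configurations are tuples of dense and discrete values, with the control state stored in a discrete variable. Let $t$ be its one-step relation, and let $\T$ be the reflexive and transitive closure of $t$. We call the machine a \emph{mixed polynomial counter system} if $t$ and $\T$ are given by mixed polynomial formulas. The mixed linear counter systems of \cite{DI02} are a special case.

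\begin{theorem}\label{live}
Given a mixed polynomial counter system and mixed polynomial sets $P_1,\dots,P_k$ of configurations, one can compute a mixed polynomial formula defining the configurations from which some infinite execution visits every $P_i$ infinitely often.
\end{theorem}

\begin{proof}
We use the reduction of \cite[Section~6]{DI02}, keeping the initial configuration $c_0$ as a parameter. Let $R(c,c')$ be
\[
\T(c_0,c)\land\exists c_1\cdots\exists c_{k+1}\Big(\T(c,c_1)\land\bigwedge_{1\le i\le k}\big(P_i(c_i)\land\T(c_i,c_{i+1})\big)\land t(c_{k+1},c')\Big).
\]
This relation is transitive. It has an $\omega$-chain iff an execution of the required kind starts at $c_0$. Now apply Theorem~\ref{main}.
\end{proof}

Timed automata with reversal-bounded counters and one free counter are mixed linear counter systems \cite{Da01}. A polynomial constraint on clocks that are bounded by constants is mixed polynomial, since their integral parts take only finitely many values. So the next corollary covers the property in the introduction.

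\begin{corollary}
For timed automata with dense clocks, reversal-bounded counters and one free counter, it is decidable whether some execution from a set $I$ visits each of $P_1,\dots,P_k$ infinitely often. These sets may be defined using mixed linear constraints, polynomial constraints on the fractional parts of clocks, and polynomial constraints on clocks conjoined with constant bounds on those clocks.
\end{corollary}

Theorem~\ref{live} also decides the uniform boundedness question (**) of \cite{DI02}: are given linear terms $l_1,\dots,l_p$ bounded above by the same constants on all infinite executions from $I$? Dropping fractional parts changes each $l_i$ by a bounded amount, so we may take the $l_i$ to be discrete. Let $\mathit{Inf}$ be the formula of Theorem~\ref{live} for $k=1$ and $P_1=\mathit{true}$. The question is whether
\[
\exists B\,\forall c\,\forall c'\ \Big(I(c)\land\T(c,c')\land\mathit{Inf}(c')\to\bigwedge_i l_i(c')\le B\Big).
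\]
For mixed linear systems, this argument can already be carried out with the elimination procedure of \cite{BGLZ24}. Here it applies to all mixed polynomial systems.

\subsection{Automatic graphs}

Lemma~\ref{trans} also has consequences for finite words. A graph on words is \emph{regularly colorable} if it has a proper coloring with finitely many colors, each of which is a regular language. A relation is \emph{recognizable} if it is a finite union of products of regular languages.

Barcel\'o, Figueira and Morvan \cite{BFM23} proved that regular colorability of automatic graphs is equivalent, under polynomial-time reductions, to the following \emph{separability problem}: given two automatic relations, is there a recognizable relation that contains the first and is disjoint from the second? They proved undecidability for each fixed number $k\ge2$ of colors. They conjectured that the unrestricted problem is undecidable too (see also \cite[Open Problem~VII.1.10]{Mo25}), and that boundedness of clique sizes is decidable. The first conjecture is true and the second is false.

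\begin{corollary}
For automatic graphs, each of the following properties is undecidable: having bounded clique sizes, being colorable with finitely many colors, and being regularly colorable. Consequently, the separability problem is undecidable.
\end{corollary}

\begin{proof}
Take $\lhd$ from Lemmas~\ref{tiles} and~\ref{trans}, and join two words when they are comparable. If $\lhd$ is unbounded, this graph has arbitrarily large cliques, and all three properties fail. Otherwise, color each word $x$ by the largest $n\ge0$ such that an $n$-chain ends in $x$. This coloring is proper and uses finitely many colors. Each color class is first-order definable from $\lhd$, and is therefore regular. So all three properties hold.
\end{proof}

\section{Conclusions}\label{concl}

We extended the theorem of Dang and Ibarra from linear to polynomial constraints on the dense variables, and showed that the resulting problem is $\ER$-complete for linearly existential formulas. We also showed that the theorem cannot be extended to $\omega$-automatic relations, although their first-order theory is decidable. The two kinds of variables behave in opposite ways: discrete variables admit digits but not multiplication, and dense variables admit multiplication but not digits.

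One complexity question is left open. Theorem~\ref{complexity} does not cover existential formulas in which the quantified dense variables occur nonlinearly. Eliminating these variables by Theorem~\ref{qe} and then applying Theorem~\ref{complexity} gives an exponential-space procedure. We do not know whether this case is also in $\ER$.

\begin{thebibliography}{99}\small

\bibitem{BFM23} P. Barcel\'o, D. Figueira and R. Morvan, ``Separating automatic relations,'' \emph{MFCS 2023}; arXiv:2305.08727.

\bibitem{BPR06} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{Be66} R. Berger, ``The undecidability of the domino problem,'' \emph{Mem. Amer. Math. Soc.} 66 (1966).

\bibitem{BG23} P. Bergstr\"a\ss er and M. Ganardi, ``Revisiting membership problems in subclasses of rational relations,'' \emph{LICS 2023}; arXiv:2304.11034.

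\bibitem{BGLZ22} P. Bergstr\"a\ss er, M. Ganardi, A. W. Lin and G. Zetzsche, ``Ramsey quantifiers over automatic structures: complexity and applications to verification,'' \emph{LICS 2022}.

\bibitem{BGLZ24} P. Bergstr\"a\ss er, M. Ganardi, A. W. Lin and G. Zetzsche, ``Ramsey quantifiers in linear arithmetics,'' \emph{POPL 2024}; arXiv:2311.04031.

\bibitem{BBD91} L. Blume, A. Brandenburger and E. Dekel, ``Lexicographic probabilities and equilibrium refinements,'' \emph{Econometrica} 59 (1991).

\bibitem{BG04} A. Blumensath and E. Gr\"adel, ``Finite presentations of infinite structures: automata and interpretations,'' \emph{Theory Comput. Syst.} 37 (2004).

\bibitem{BRW98} B. Boigelot, S. Rassart and P. Wolper, ``On the expressiveness of real and integer arithmetic automata,'' \emph{ICALP 1998}.

\bibitem{BM14} B. Bukh and J. Matou\v sek, ``Erd\H os--Szekeres-type statements: Ramsey function and decidability in dimension 1,'' \emph{Duke Math. J.} 163 (2014).

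\bibitem{BC09} P. B\"urgisser and F. Cucker, ``Exotic quantifiers, complexity classes, and complete problems,'' \emph{Found. Comput. Math.} 9 (2009).

\bibitem{Ca88} J. Canny, ``Some algebraic and geometric computations in PSPACE,'' \emph{STOC 1988}.

\bibitem{Co79} J. Cowles, ``The theory of Archimedean real closed fields in logics with Ramsey quantifiers,'' \emph{Fund. Math.} 103 (1979).

\bibitem{Da01} Z. Dang, ``Binary reachability analysis of pushdown timed automata with dense clocks,'' \emph{CAV 2001}.

\bibitem{DI02} Z. Dang and O. H. Ibarra, ``The existence of $\omega$-chains for transitive mixed linear relations and its applications,'' \emph{Int. J. Found. Comput. Sci.} 13 (2002).

\bibitem{DL95} L. van den Dries and A. H. Lewenberg, ``$T$-convexity and tame extensions,'' \emph{J. Symbolic Logic} 60 (1995).

\bibitem{EHM20} J. Erickson, I. van der Hoog and T. Miltzow, ``Smoothing the gap between NP and $\ER$,'' \emph{FOCS 2020}.

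\bibitem{Ko99} P. Koiran, ``The real dimension problem is $\mathrm{NP}_\R$-complete,'' \emph{J. Complexity} 15 (1999).

\bibitem{Ku10} D. Kuske, ``Is Ramsey's theorem $\omega$-automatic?,'' \emph{STACS 2010}; arXiv:0912.2625.

\bibitem{L25} K. Lichtner, P. Bergstr\"a\ss er, M. Ganardi, A. W. Lin and G. Zetzsche, ``Fast Ramsey quantifier elimination in LIRA (with applications to liveness checking),'' arXiv:2511.05323.

\bibitem{MW96} A. Macintyre and A. J. Wilkie, ``On the decidability of the real exponential field,'' in \emph{Kreiseliana}, A K Peters, 1996.

\bibitem{MS94} D. Marker and C. Steinhorn, ``Definable types in o-minimal theories,'' \emph{J. Symbolic Logic} 59 (1994).

\bibitem{Mo25} R. Morvan, \emph{Homomorphism Problems in Graph Databases and Automatic Structures}, Ph.D. thesis, 2025; arXiv:2510.07422.

\bibitem{Ru08} S. Rubin, ``Automata presenting structures: a survey of the finite string case,'' \emph{Bull. Symbolic Logic} 14 (2008).

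\bibitem{SS22} M. Schaefer and D. \v Stefankovi\v c, ``Beyond the existential theory of the reals,'' arXiv:2210.00571.

\bibitem{We99} V. Weispfenning, ``Mixed real-integer linear quantifier elimination,'' \emph{ISSAC 1999}.

\end{thebibliography}
\end{document}
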